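\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\supp}{supp}

\title[L\'evy processes with inert drift]{Uniqueness and exponential ergodicity for L\'evy processes with inert drift}
\author{Claude}
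\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy, Kulczycki and Schilling showed that a symmetric stable process on the circle with inert drift has exactly one stationary distribution. We allow the noise to be any L\'evy process and give a necessary and sufficient condition for uniqueness. Unless the noise is a linear drift plus a random walk on a finite subgroup of the circle, uniqueness always holds and the semigroup converges exponentially fast in $L^2$. For stable noise, among others, the convergence is exponential in total variation from every starting point. For compound Poisson noise this can fail.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide when a L\'evy process with inert drift has only one stationary distribution, and how quickly that distribution is approached. We describe the results first, then related work, and finally the methods.

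The model is the system
\begin{equation}\label{sde}
 dY_t=dX_t+W'(Y_t)S_t\,dt,\qquad dS_t=W''(Y_t)\,dt,
\end{equation}
where $X$ is a real L\'evy process and $W$ is $2\pi$-periodic and not constant. Let $Z_t$ be $Y_t$ wrapped on the circle $\T=\R/2\pi\Z$, and let $\Pi$ be the product of the uniform distribution on $\T$ and the standard normal distribution. Following a conjecture in \cite[Example 3.7]{BW}, Burdzy, Kulczycki and Schilling \cite[Theorems 2.11 and 2.12]{BKS} proved that $\Pi$ is the unique stationary distribution of $(Z,S)$ if $X$ is symmetric $\alpha$-stable, $0<\alpha<2$, and $W\in C^5$. They remarked that their proof covers symmetric L\'evy processes whose jump measure has full support, and they expected uniqueness for Brownian motion. They did not study convergence to $\Pi$.

We make no assumption on $X$, and we only ask that $W''$ be Lipschitz. The measure $\Pi$ is always stationary. Our first main result, Theorem \ref{uniq}, determines all pairs $(X,W)$ for which it is the only stationary distribution. The answer depends on the closed subgroup $G$ of $\T$ generated by the noise. If $G=\T$, uniqueness holds for every $W$. If $G$ is finite and $X$ has no linear drift, uniqueness holds exactly when $W''$ vanishes identically on no coset of $G$, and $W'$ on at most one. If $G$ is finite and $X$ has a linear drift, the only obstruction is an explicitly described invariant point or arc.

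The second main result, Theorem \ref{rate}, shows that the semigroup converges exponentially fast in $L^2(\Pi)$ whenever $G=\T$. This applies, for instance, to the Poisson process with unit jumps, although that process, wrapped on the circle, has purely atomic laws and no spectral gap. We also obtain exponential convergence in total variation from almost every starting point. It holds from every starting point if $X$ has a Gaussian part or enough absolutely continuous small jumps, and so in the whole setting of \cite{BKS}. Proposition \ref{slow} shows that the last assertion is false without some such hypothesis. The critical points of $W$ may be arbitrarily degenerate in Theorem \ref{rate}.

More is known about related models with Brownian noise. Stationary distributions of product form were found in \cite{BBCH}. Exponential convergence was proved by Bena\"im and Gauthier \cite{BG} for self-repelling diffusions built from eigenfunctions of the Laplacian, with better rates in \cite{Lo}, and by Gauthier and Monmarch\'e \cite{GM} for a self-interacting diffusion on the circle. These last models overlap with \eqref{sde} when $X$ is Brownian motion and $W$ is an eigenfunction. For general jump noise, Kulik \cite{Ku} derived exponential ergodicity from a local Doeblin condition and a Lyapunov function. We do not have an explicit Lyapunov function for \eqref{sde}. The hypocoercivity method of \cite{DMS} requires a spectral gap for the noise, which we do not assume.

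A few words on the proofs. Stationarity holds path by path, so the construction of a core in \cite[Section 3]{BKS} is not needed. Lower bounds for transition probabilities come from varying the jump times. This idea is taken from \cite{NS,Ku} and from the theory of randomly switched flows \cite{BH}; we combine it with the Brouwer degree because our flows are only Lipschitz. For finite $G$ we use the Hamiltonian structure of the drift. The $L^2$ estimate rests on a conflict between two facts: when $|S|$ is large, $Z$ stays near the zeros of $W'$, while a function that loses little norm is almost evenly spread around the circle. To pass to total variation we use splitting \cite{Nu} and a generalized coupling in the spirit of \cite{HM,BuKS}.

\subsection{Notation}
The following symbols are used throughout.

\begin{center}
\begin{footnotesize}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|p{10cm}}
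$E$, $K_R$ & $\T\times\R$ and $\T\times[-R,R]$; points of $E$ are written $x=(y,s)$;\\ \hline
$d$, $|A|$ & the flat distance on $\T$ or $E$; the area of $A$;\\ \hline
$\rho_a$ & the rotation $(y,s)\mapsto(y+a,s)$;\\ \hline
$\Pi$ & the measure $(2\pi)^{-3/2}e^{-s^2/2}\,dy\,ds$ on $E$;\\ \hline
$\|f\|$, $\|\mu\|_{\TV}$ & the norm in $L^2(\Pi)$; $\sup_A|\mu(A)|$;\\ \hline
$v$, $\Psi(s)$ & $W'$ and $\int_0^s e^{-r^2/2}\,dr$;\\ \hline
$\sigma^2$, $\nu$, $\psi$ & the Gaussian variance, L\'evy measure and exponent of $X$, with $\Ee e^{ikX_t}=e^{-t\psi(k)}$.
\end{tabular}
\end{footnotesize}
\end{center}

\noindent
The letter $c$ stands for a finite positive constant, not always the same one.

\section{A L\'evy process with inert drift}

In the whole paper $W\in C^2(\R)$ is $2\pi$-periodic and not constant, and $W''$ is Lipschitz. Thus $v=W'$ has mean zero and is not constant, and $v'$ takes both signs. For c\`adl\`ag functions $\omega,\omega':[0,t]\to\R$, which need not vanish at $0$, put
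$$
 d_t(\omega,\omega')=d(\omega_t,\omega'_t)+\int_0^t d(\omega_r,\omega'_r)\,dr .
$$

\begin{lemma}\label{flow}
For every such $\omega$ and every $x=(y,s)$, the equations
$$
 Y_r=y+\omega_r+\int_0^r S_uv(Y_u)\,du,\qquad S_r=s+\int_0^r v'(Y_u)\,du
$$
have exactly one solution on $[0,t]$. Let $\Phi^\omega_t(x)$ be the image of $(Y_t,S_t)$ in $E$. Then
\begin{equation}\label{stab}
 d\big(\Phi_t^\omega(x),\Phi_t^{\omega'}(x')\big)\le c(t,R)\big(d(x,x')+d_t(\omega,\omega')\big),\qquad x,x'\in K_R.
\end{equation}
\end{lemma}

\begin{proof}
Any solution satisfies $|S_r|\le|s|+r\|v'\|_\infty$. The pair $(Y-\omega,S)$ solves an ordinary differential equation with right-hand side $(sv(y+\omega_r),v'(y+\omega_r))$. For bounded $s$ this is Lipschitz in $(y,s,\omega_r)$, and it is periodic in $y$ and $\omega_r$. Picard iteration and Gronwall's inequality give the claims.
\end{proof}

It follows that $(Z_t,S_t)=\Phi^X_t(x)$ is a Markov process on $E$. We write $P_t(x,\cdot)$ for its transition function and $T_t$ for its semigroup. By \eqref{stab}, $T_t$ preserves $C_b(E)$. In particular $P_t(\cdot,O)$ is lower semicontinuous for open $O$.

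\begin{theorem}\label{stat}
Every map $\Phi^\omega_t$ preserves $\Pi$. Hence $\Pi$ is a stationary distribution of $(Z,S)$ for every L\'evy process $X$.
\end{theorem}

\begin{proof}
We have $\partial_y(sv(y)e^{-s^2/2})+\partial_s(v'(y)e^{-s^2/2})=0$. For $\omega\equiv0$ and smooth $v$ the claim is therefore Liouville's theorem, and mollifying $v$ gives it for our $v$. Rotations also preserve $\Pi$, so the claim holds when $\omega$ is a step function. Step functions are dense for $d_t$, and \eqref{stab} completes the proof.
\end{proof}

\begin{definition}
If $\sigma>0$, let $G=\T$. Otherwise let $G$ be the closed subgroup of $\T$ generated by the image of $\supp\nu$.
\end{definition}

Either $G=\T$ or $G$ is finite. In the second case $\nu$ is a finite measure on a lattice, and $X_t=bt+J_t$ with $b\in\R$ and a compound Poisson process $J$, possibly zero. For finite $G$ and $g\in G$ we define
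$$
 F_g(y,s)=\big(b+sv(y+g),\,v'(y+g)\big),\qquad H_g(y,s)=v(y+g)e^{-s^2/2}-b\Psi(s).
$$
Let $\varphi^g_t$, $t\in\R$, be the flow of $F_g$ on $E$. Then $\varphi^0_t\rho_g=\rho_g\varphi^g_t$, and $(Z-J,S)$ follows $\varphi^g$ while $J\equiv g$ modulo $2\pi$. Since $F_g=e^{s^2/2}(-\partial_sH_g,\partial_yH_g)$, we have
\begin{equation}\label{poisson}
 F_g\cdot\nabla H_{g'}=e^{-s^2/2}\det(F_g,F_{g'}).
\end{equation}
Let $D\subset E$ be the closed set on which all these determinants vanish.

\begin{definition}\label{trap}
Let $G$ be finite. A \emph{trap} consists of numbers $y_1\le y_2$ and a function $\gamma\in C^1(\R)$ such that, for all $g\in G$,
\begin{gather*}
 v'(y+g)=\gamma'(y)\big(b+\gamma(y)v(y+g)\big),\qquad y_1\le y\le y_2,\\
 b+\gamma(y_1)v(y_1+g)\ge0\ge b+\gamma(y_2)v(y_2+g).
\end{gather*}
\end{definition}

These conditions say that every $F_g$ is tangent to the graph of $\gamma$ over $[y_1,y_2]$ and does not point outwards at its ends. Equivalently, this graph is mapped into itself by all $\varphi^g_t$, $t\ge0$. A trap with $y_1=y_2$ is just a common zero of the fields $F_g$.

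The next two propositions are proved in Section \ref{sec3}.

\begin{proposition}\label{doeblin}
Let $G=\T$. There is an open disc $O\subset E$ such that $m=\Pi(\,\cdot\mid O)$ has the following property. For every $R$ and all sufficiently large $t$ there is $\eps>0$ with $P_t(x,\cdot)\ge\eps m$ for all $x\in K_R$.
\end{proposition}

\begin{proposition}\label{local}
Let $G$ be finite and $x_0\notin D$. There are a neighbourhood $O_0$ of $x_0$, an open disc $O\subset E$ and $\eps>0$ such that
$$
 \int_0^\infty e^{-t}P_t(x,\cdot)\,dt\ge\eps\,\Pi(\,\cdot\cap O),\qquad x\in O_0.
$$
\end{proposition}

We also have to understand the motion inside $D$. A set is called \emph{forward invariant} if it is mapped into itself by $\varphi^g_t$ for all $g\in G$ and $t\ge0$, and \emph{fully invariant} if this holds for all $t\in\R$. Put
$$
 \calN=\{y\in\T: v(y+g)=0\text{ for all }g\in G\}.
$$

\begin{lemma}\label{degenerate}
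Let $G$ be finite and let $C\subset D$ be non-empty, closed and forward invariant.
\begin{enumerate}
\item[(i)] If $b=0$ and $v'$ vanishes identically on no coset of $G$, then $C\subset\calN\times\R$.
\item[(ii)] If $b\ne0$ and there is no trap, then $C$ is not fully invariant, and $|S_t|\to\infty$ a.s.\ for every starting point in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in C$. Let $C_x$ be the closure of the set of points reached from $x$ by following finitely many of the flows forward in time. It is a connected, forward invariant subset of $C$, and its projection $I$ to $\T$ is connected. By \eqref{poisson}, each $H_g$ equals a constant $h_g$ on $C_x$.

\smallskip
(i) On $C_x$ we have $v(y+g)=h_ge^{s^2/2}$. If all $h_g$ vanish, then $x\in\calN\times\R$. Suppose that $h_{g_0}\ne0$. Then $C_x$ and $I$ are compact. Each function $v'(\cdot+g)$ has a zero in $I$, since otherwise the second coordinate of $\varphi^g_t(x)$ would be unbounded. If $I$ is a point, this zero is common to all $g$. If not, we differentiate the identity $v(\cdot+g)=(h_g/h_{g_0})v(\cdot+g_0)$ on $I$, and find that a zero of $v'(\cdot+g_0)$ in $I$ is again common to all $g$. Either way $v'$ vanishes on a coset, a contradiction.

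\smallskip
(ii) Suppose first that $a=h_g-h_{g'}\ne0$ for some $g,g'$, and put $w=v(\cdot+g)-v(\cdot+g')$. On $C_x$,
$$
 w(y)=ae^{s^2/2},\qquad b\Psi(s)=\frac{a\,v(y+g)}{w(y)}-h_g .
$$
By the first identity $C_x$ is compact and $w$ has no zero in $I$. As $w$ has mean zero, $I$ is a proper closed arc, possibly a point. By the second identity $C_x$ is the graph of a $C^1$ function over $I$. It is forward invariant, so it gives a trap, which is excluded.

Hence all $h_g$ have the same value $h$. Let $\Gamma$ be the set where $H_g=h$ for all $g$, that is, where
\begin{equation}\label{level}
 v(y+g)=(h+b\Psi(s))e^{s^2/2}\qquad\text{for all }g\in G.
\end{equation}
We claim that \emph{$\Gamma$ contains no non-empty, closed, fully invariant set $\Omega$.} The function $h+b\Psi$ is strictly monotone, so at least one of its limits at $\pm\infty$ is not zero. By \eqref{level}, $s$ attains a maximum or a minimum on $\Omega$. At any such extremal point $(y,s_0)$, full invariance gives $v'(y+g)=0$ for all $g$. If $v(y)\neq0$, then $(y,-b/v(y))$ is a common zero of the $F_g$, which is excluded. So $s_0$ is the unique zero of $h+b\Psi$. But then neither limit is zero, both extrema are attained, and both equal $s_0$. Thus $s=s_0$ and $v(y)=0$ on $\Omega$, and the flow on $\Omega$ is a rotation with speed $b\ne0$. This forces $v\equiv0$, and the claim is proved.

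If $C$ were fully invariant, then by \eqref{poisson} so would be $C\cap\Gamma$, contrary to the claim.

Finally, $I$ is not a single point $y$. Otherwise $b+sv(y)=0$ on $C_x$, so $C_x=\{x\}$ and $x$ is a common zero of the $F_g$. We may therefore differentiate the identities $v(\cdot+g)=v$ on $I$, and all $F_g$ coincide on $C_x$. Consequently $S_t$ is the second coordinate of $\varphi^0_t(x)$. The set of limit points of $\varphi^0_t(x)$ as $t\to\infty$ is a closed, fully invariant subset of $C_x\subset\Gamma$. It is empty by the claim, so $|S_t|\to\infty$.
\end{proof}

\begin{theorem}\label{uniq}
Let $X$ be any L\'evy process. The measure $\Pi$ is the only stationary distribution of $(Z,S)$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $G=\T$.
\item[(b)] $G$ is finite, $b=0$, $W''$ vanishes identically on no coset of $G$, and $W'$ vanishes identically on at most one coset of $G$.
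\item[(c)] $G$ is finite, $b\ne0$, and there is no trap.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two standard facts about a stationary distribution $\mu$. First, the measures $(\mu-\Pi)_\pm$ are invariant, because $(\mu-\Pi)_\pm P_t\ge(\mu-\Pi)_\pm$ and the masses agree. Second, the absolutely continuous part $\mu_a$ of $\mu$ with respect to $\Pi$ is invariant, because $\mu_aP_t\ll\Pi$ and $\mu_aP_t\le\mu$ give $\mu_aP_t\le\mu_a$. So the singular part is invariant too.

\medskip\noindent\emph{Step 1. The case $G=\T$.}
If $\mu\ne\Pi$, then by Proposition \ref{doeblin} both $(\mu-\Pi)_+$ and $(\mu-\Pi)_-$ dominate a positive multiple of $m$. This is impossible, since they are mutually singular. From now on $G$ is finite.

\medskip\noindent\emph{Step 2. Necessity.}
Suppose that there is a trap. The union of the rotations of its graph by elements of $G$ is a compact set which the process cannot leave. By the Krylov--Bogolyubov theorem it carries a stationary distribution, and this is not $\Pi$. If $b=0$ and $v'$ vanishes on $y+G$, then $(y,0)$ is a common zero of the $F_g$, so the same argument applies.

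If $b=0$ and $\calN$ contains two cosets, choose $y_1,y_2\in\calN$ with $0<y_2-y_1<2\pi/\#G$. The vertical lines over $\calN$ are invariant under $\varphi^0$. Hence $A=((y_1,y_2)+G)\times\R$ and its complement are invariant under $\varphi^0$ and under $\rho_g$, $g\in G$. By Theorem \ref{stat}, $\Pi(\,\cdot\mid A)\ne\Pi$ is stationary.

\medskip\noindent\emph{Step 3. Under (b) or (c), no stationary distribution is singular.}
Suppose that $\mu$ is one, and let $C$ be its support. Proposition \ref{local} shows that $C\subset D$. The function $P_t(\cdot,E\setminus C)$ is lower semicontinuous and vanishes $\mu$-a.e., so it vanishes on $C$. The event that $J$ has no jump in $[0,t]$ gives $\varphi^0_t(C)\subset C$. The event that it has one jump, of size $a$, gives $\rho_a(C)\subset C$ on letting $t\to0$. The atoms $a$ of $\nu$ generate the finite group $G$ as a semigroup, so $C$ is forward invariant.

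Under (c), Lemma \ref{degenerate} gives $|S_t|\to\infty$ a.s., which contradicts stationarity. Under (b), it shows that $\mu$ is carried by $\calN\times\R$, where $\calN$ is a single coset. For $\xi\in\R$ and $y\in\calN$ put $\hat\mu(y)=\int e^{i\xi s}\mu(\{y\}\times ds)$. Stationarity, tested on $f(y)e^{i\xi s}$, gives
\begin{equation}\label{fourier}
 \sum_{y\in\calN}\hat\mu(y)\Big(i\xi v'(y)f(y)+\int\big(f(y+a)-f(y)\big)\,\nu(da)\Big)=0
\end{equation}
for every complex function $f$ on $\calN$. Take for $f$ the conjugate of $\hat\mu$. The real part of \eqref{fourier} yields $\sum_y\int|\hat\mu(y+a)-\hat\mu(y)|^2\nu(da)=0$, so $\hat\mu$ is constant on $\calN$. For small $\xi\ne0$ this constant is not zero, and \eqref{fourier} reduces to $\sum_yv'(y)f(y)=0$ for all $f$. Thus $v'$ vanishes on $\calN$, contrary to (b).

\medskip\noindent\emph{Step 4. Sufficiency of (b) and (c).}
Let $\mu\ne\Pi$ be stationary. By Step 3, $\mu\ll\Pi$. The set $A=\{d\mu/d\Pi>1\}$ has $0<\Pi(A)<1$. Since $(\mu-\Pi)_+$ is invariant, $T_t\I_A=1$ a.e.\ on $A$, and comparing integrals gives $T_t\I_A=\I_A$ a.e. So for each $t$, almost surely, $\I_A\circ\Phi^X_t=\I_A$ a.e. The event of no jump shows that $A$ is invariant, up to null sets, under every $\varphi^0_t$. The event of one jump then shows the same for $\rho_a$, where $a$ is any atom of $\nu$, and hence for all $\rho_g$, $g\in G$.

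It follows that the closed set
$$
 C=\supp\Pi(\,\cdot\cap A)\cap\supp\Pi(\,\cdot\setminus A)
$$
is fully invariant. Moreover $C\subset D$, for at a point of $C\setminus D$ Proposition \ref{local} would give $\Pi(O\setminus A)=\Pi(O\cap A)=0$. By the definition of $C$, the function $\I_A$ is a.e.\ constant on each connected open set disjoint from $C$. By Lemma \ref{degenerate}, either $C$ is empty, or $C\subset\calN\times\R$ and $\calN$ is one coset. In the latter case $G$ permutes the components of $(\T\setminus\calN)\times\R$ transitively. In both cases $\I_A$ is a.e.\ constant on $E$, a contradiction.
\end{proof}

\begin{corollary}
For a given $X$, the stationary distribution is unique for every $W$ if and only if $G=\T$.
\end{corollary}

\begin{proof}
If $\#G=n$ and $W(y)=\cos ny$, then $(\pi/(2n),b/n)$ is a common zero of the $F_g$.
\end{proof}

\begin{remark}
A symmetric $X$ with finite $G$ has $b=0$, so (a) and (b) settle the symmetric case. For $b\ne0$ a trap need not contain a common zero of the $F_g$. Let $b=1$ and $\nu=\delta_\pi$, and note that $\Xi(y)=\Psi(y)+y^{-1}e^{-y^2/2}$ is strictly decreasing for $y>0$. Choose $W$ so that
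$$
 v(y)=(\Psi(y)-\Xi(1))e^{y^2/2},\qquad v(y+\pi)=(\Psi(y)-\Xi(2))e^{y^2/2},\qquad 1\le y\le2.
$$
Then $\gamma(y)=y$ on $[1,2]$ is a trap, on which the two fields push towards opposite ends.
\end{remark}

\section{Lower bounds for $P_t$}\label{sec3}

This section contains the proofs of Propositions \ref{doeblin} and \ref{local}. Call a continuous map $f:[0,1]^2\to\R^2$ \emph{essential} if it has non-zero Brouwer degree at some point outside the image of the boundary. This property survives small uniform perturbations and invertible affine changes of the target. Invertible affine maps are essential. So is $\theta\mapsto(\theta_2,h(\theta_1))$ if $h$ is continuous and $h(0)\ne h(1)$, as one sees by deforming $h$ to an affine function with the same end values. A map into $E$ is called essential if its lift to $\R^2$ is.

\begin{lemma}\label{cover}
Let $f_0:[0,1]^2\to E$ be essential. There are $\delta>0$ and an open disc $O\subset E$ such that every $L$-Lipschitz map $f:[0,1]^2\to E$ with $\sup d(f,f_0)<\delta$ satisfies $|f^{-1}(A)|\ge L^{-2}|A\cap O|$ for all Borel sets $A$.
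\end{lemma}

\begin{proof}
Lift $f_0$, and let its degree at $p$ be non-zero. Take $\delta<1$ smaller than half the distance from $p$ to the image of the boundary, and let $O$ be the disc of radius $\delta$ about $p$. The map $f$ has a lift within $\delta$ of $f_0$. By homotopy invariance its degree is non-zero at each point of $O$, so its range contains $O$. An $L$-Lipschitz map multiplies area by at most $L^2$.
\end{proof}

\begin{lemma}\label{support}
If $G=\T$, then $\Pp(d_t(X,\omega)<\eps)>0$ for all $t,\eps>0$ and all c\`adl\`ag $\omega$.
\end{lemma}

\begin{proof}
For each $h>0$ the law of $X_h$ has full support in $\T$. This is clear if $\sigma>0$. Otherwise, consider the rotations that map the support into itself. They form a closed subsemigroup of $\T$, hence a subgroup. It contains every non-zero $a\in\supp\nu$, as one sees by splitting off the compound Poisson process of jumps of modulus greater than $|a|/2$. So it is all of $\T$.

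Choose $h$ with $\Pp(\sup_{r\le h}|X_r|<\eps)>0$. Take a partition $0=t_0<\dots<t_n=t$ of mesh at most $h$ such that $\omega$ oscillates by less than $\eps$ on each $[t_i,t_{i+1})$. For small $\eta>0$ consider the event that $d(X_t,\omega_t)<\eps$ and, for all $i<n$,
$$
 d(X_{t_i+\eta},\omega_{t_i})<\eps,\qquad \sup_{t_i+\eta\le r\le t_{i+1}-\eta}|X_r-X_{t_i+\eta}|<\eps .
$$
It has positive probability by independence of increments. On this event $d_t(X,\omega)\le\eps+3\eps t+2\pi n\eta$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doeblin}]
We first find $t_0>0$, a point $x_0\in K_1$, an open neighbourhood $O_0$ of $x_0$ and a disc $O$ such that
\begin{equation}\label{small}
 P_{t_0}(x,A)\ge c\,|A\cap O|\qquad\text{for }x\in O_0\text{ and Borel }A.
\end{equation}

\noindent\emph{Step 1. The case $\sigma=0$.}
Since $G=\T$ and $v$ is not constant, there is $a\in\supp\nu$ with $w=v(\cdot+a)-v\not\equiv0$. The function $w$ has mean zero, so it is not constant. Let $y_1$ maximize $|w|$, and choose $y_2$ with $w'(y_2)\ne0$. Then the vectors $e_i=(w(y_i),w'(y_i))$, $i=1,2$, are linearly independent. Put $x_0=(y_1,1)$. For $u>0$ and $\theta\in[0,1]^2$ let
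$$
 \omega=(y_2-y_1-a)\I_{[u,2u]},\qquad \omega^\theta=\omega+a\I_{[u\theta_1,2u]}+a\I_{[u+u\theta_2,2u]} .
$$
The solution driven by $\omega^\theta$ from $x_0$ has $S=1+O(u)$, and $Y$ is successively within $O(u)$ of $y_1$, $y_1+a$, $y_2$ and $y_2+a$. Hence, uniformly in $\theta$,
$$
 f_0(\theta):=\Phi^{\omega^\theta}_{2u}(x_0)=p_u-u\theta_1e_1-u\theta_2e_2+O(u^2),
$$
where $p_u$ does not depend on $\theta$. Fix $u$ so small that $f_0$ is essential.

For $0<\eps<|a|/2$ write $X$, in law, as an independent sum $X'+J'$, where $J'$ is compound Poisson and its L\'evy measure is the restriction of $\frac12\nu$ to $(a-\eps,a+\eps)$. Lemma \ref{support} applies to $X'$. So with positive probability $d_{2u}(X',\omega)<\eps$, and $J'$ has exactly one jump in each of $(0,u)$ and $(u,2u)$. Denote the jump times by $u\theta_1$ and $u+u\theta_2$. Given this event, $X'$ and the jump sizes, $\theta$ is uniform on $[0,1]^2$. Let $d(x,x_0)<\eps$. By \eqref{stab}, $\Phi^X_{2u}(x)$ is a Lipschitz function of $\theta$ with a non-random constant, and it is within $c\eps$ of $f_0$. For small $\eps$, Lemma \ref{cover} gives \eqref{small}.

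\medskip\noindent\emph{Step 2. The case $\sigma>0$.}
Choose $y_1,y_2$ with $v'(y_1)\ne v'(y_2)$, and put $x_0=(y_1,0)$. For $h_1=(y_2-y_1)\I_{[0,u)}$ and $h_2=\I_{\{u\}}$ we have
$$
 f_0(\theta):=\Phi_u^{\theta_1h_1+\theta_2h_2}(x_0)=\big(y_1+\theta_2,\ u\,v'(y_1+\theta_1(y_2-y_1))\big)+O(u^2).
$$
Dividing the second coordinate by $u$, we see that $f_0$ is essential for some small $u$. By \eqref{stab} it stays essential when $h_1,h_2$ are replaced by continuous piecewise linear functions which vanish at $0$, have the same values at $u$, and are close enough to them in $L^1$. We make this replacement; the new functions are linearly independent.

Write $X$ as an independent sum $X'+\beta$, where $\beta$ is a Brownian motion with variance $\sigma^2/2$. Orthogonal projection in the Cameron--Martin space gives $\beta=\beta'+\theta_1h_1+\theta_2h_2$ on $[0,u]$, where $\theta$ is a non-degenerate Gaussian vector independent of $(X',\beta')$. Its density is bounded below on $[0,1]^2$. Lemma \ref{support}, applied to $X'$ given $\beta'$, shows that $d_u(X'+\beta',0)<\eps$ with positive probability. Now \eqref{small} follows as in Step 1.

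\medskip\noindent\emph{Step 3.}
Write $x_0=(y_0,s_0)$, and let $t$ be so large that the range of $v'$ contains $[-(R+1)/t,(R+1)/t]$. Given $x=(y,s)\in K_R$, choose $y_*$ with $v'(y_*)=(s_0-s)/t$. Prescribe $Y_r=y_*$ for $r<t$ and $Y_t=y_0$, and solve the equations of Lemma \ref{flow} for $S$ and $\omega$. Then $\Phi^\omega_t(x)=x_0$. By Lemma \ref{support} and \eqref{stab}, $P_t(x,O_0)>0$. By lower semicontinuity this probability is bounded away from zero on $K_R$. The Markov property and \eqref{small} give the assertion at time $t+t_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $F_g(x_0)$ and $F_{g'}(x_0)$ be linearly independent. Choose atoms $a_1,\dots,a_n$ of $\nu$ whose partial sums $g_j=a_1+\dots+a_j$ satisfy $g_i=g$ and $g_n=g'$ in $\T$, for some $0\le i<n$. Run the process up to an independent exponential time of mean one. Consider the event that the jumps before that time are exactly $a_1,\dots,a_n$, in this order. On this event the lengths $t_0,\dots,t_n$ of the intervals without jumps have a joint density which is bounded below on bounded subsets of $(0,\infty)^{n+1}$, and the final position is
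$$
 \rho_{g'}\,\varphi^{g_n}_{t_n}\cdots\varphi^{g_0}_{t_0}(x).
$$
Put $(t_i,t_n)=u\theta$ with $\theta\in[0,1]^2$. If $x=x_0$ and the other $t_j$ vanish, the position is $\rho_{g'}(x_0)+u\theta_1F_g(x_0)+u\theta_2F_{g'}(x_0)+O(u^2)$. Fix $u$ so small that this map is essential. If $d(x,x_0)$ and the other $t_j$ are small, the position is a uniformly close function of $\theta$ with a bounded Lipschitz constant. Apply Lemma \ref{cover} and integrate over the other $t_j$.
\end{proof}

\section{Convergence of $T_tf$}

In the last part of the next theorem we assume that
\begin{equation}\label{H}
 \begin{gathered}
 \sigma>0,\ \text{ or for every $L$ there is $r_L>0$ such that}\\
 \nu(dz)\ge L|z|^{-1}dz\ \text{ on $(0,r_L)$ or on $(-r_L,0)$.}
 \end{gathered}
\end{equation}
Every non-deterministic stable process of index $\alpha\in(0,2]$ satisfies \eqref{H}, symmetric or not. So does its sum with any independent L\'evy process. Clearly \eqref{H} implies $G=\T$.

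\begin{theorem}\label{rate}
Let $G=\T$. There are $c,c_0>0$, depending on $X$ and $W$, with the following properties.
\begin{enumerate}
\item[(i)] For all $f\in L^2(\Pi)$ and $t\ge0$,
$$\Big\|T_tf-\int f\,d\Pi\Big\|\le c\,e^{-c_0t}\|f\|.$$
\item[(ii)] There is $\Lambda:E\to[0,\infty]$ with $\|\Lambda\|<\infty$ such that
$$\|P_t(x,\cdot)-\Pi\|_{\TV}\le\Lambda(x)e^{-c_0t},\qquad x\in E,\ t\ge0.$$
\item[(iii)] If \eqref{H} holds, one can take $\Lambda(y,s)=c\,e^{s^2/4}$.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas on the adjoint $T_t^*$ of $T_t$ in $L^2(\Pi)$. Put
$$
 q(k)=\operatorname{Re}\psi(k)=\tfrac12\sigma^2k^2+\tfrac12\int|e^{ikz}-1|^2\,\nu(dz),\qquad k\in\Z.
$$
The function $\sqrt q$ is even and, by Minkowski's inequality, subadditive. If $G=\T$, then $q(k)>0$ for $k\neq0$. For $f(y,s)=\sum_k\hat f_k(s)e^{iky}$ in $L^2(\Pi)$ let $\calE(f)=\sum_kq(k)\|\hat f_k\|^2\in[0,\infty]$.

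\begin{lemma}\label{energy}
For $f\in L^2(\Pi)$ we have $\|T_t^*f\|^2+2\int_0^t\calE(T_r^*f)\,dr\le\|f\|^2$.
\end{lemma}

\begin{proof}
Let $N$ be an independent Poisson process of rate one, and put $X^n_t=X_{N_{nt}/n}$. This is a compound Poisson process with exponent $\psi_n=n(1-e^{-\psi/n})$. Let $T^n_t$ be the semigroup of \eqref{sde} driven by $X^n$. Its generator in $L^2(\Pi)$ is the sum of two operators. One generates the flow without noise and is skew-adjoint by Theorem \ref{stat}. The other is the bounded Fourier multiplier $-\psi_n(k)$. Differentiating the squared norm gives the assertion for $T^n$, with equality and with $\operatorname{Re}\psi_n\ge0$ in place of $q$. This holds first on the domain of the generator and then, by density, for all $f$.

For fixed $t$ we have $d_t(X^n,X)\to0$ a.s., because $X^n_r\to X_r$ at each continuity point $r$ of $X$. By \eqref{stab} and the density of $C_b(E)$, the contractions $T^n_t$ converge strongly to $T_t$. So their adjoints converge weakly. Since $\operatorname{Re}\psi_n(k)\to q(k)$, the lemma follows from weak lower semicontinuity of norms and Fatou's lemma.
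\end{proof}

\begin{lemma}\label{tail}
Let $G=\T$. There is $c_1$ such that, for all $R\ge1$ and all real $f$ with $\|f\|=1$, the functions $f_t=T_t^*f$ satisfy
$$
 \int_0^1\int_{E\setminus K_R}f_t^2\,d\Pi\,dt\le c_1\Big(R^{-1}+\sqrt{1-\|f_1\|^2}\Big).
$$
\end{lemma}

\begin{proof}
Let $\eta(s)=s/(R^2+s^2)$. Then $|\eta|,|\eta'|\le1/R$ and $s\eta(s)\ge\frac12\I_{\{|s|>R\}}$. Let $\mathcal A$ be the generator of $X$. The function $\mathcal AW$ is bounded, since $W\in C^2_b$. For any initial law, It\^o's formula gives
$$
 \Ee\big[W(Y_t)\eta(S_t)\big]_{t=0}^{t=1}
 =\Ee\int_0^1\Big(S_t\eta(S_t)v^2(Y_t)+\eta(S_t)\mathcal AW(Y_t)+\eta'(S_t)(Wv')(Y_t)\Big)dt .
$$
Hence $\Ee\int_0^1v^2(Y_t)\I_{\{|S_t|>R\}}\,dt\le c/R$. Take the initial law $f^2\,d\Pi$. The law at time $t$ has density $T_t^*(f^2)$. This is at least $f_t^2$, because $T_t^*$ is positive and $T_t^*1=1$. Therefore
\begin{equation}\label{virial}
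 \int_0^1\int_{E\setminus K_R}v^2f_t^2\,d\Pi\,dt\le c/R .
\end{equation}

Next, let $h$ be real with $\|h\|\le1$. Since $\sqrt{q(k)}\le\sqrt{q(j)}+\sqrt{q(j+k)}$,
$$
 \sqrt{q(k)}\,\Big|\int_{E\setminus K_R}e^{iky}h^2\,d\Pi\Big|
 \le\sqrt{q(k)}\sum_j\|\hat h_j\|\,\|\hat h_{j+k}\|\le2\sqrt{\calE(h)} .
$$
Fix a trigonometric polynomial $p\le v^2$ with mean $p_0>0$. Applying the last bound to its finitely many non-zero frequencies, we get
$$
 p_0\int_{E\setminus K_R}h^2\,d\Pi\le\int_{E\setminus K_R}v^2h^2\,d\Pi+c\sqrt{\calE(h)},
$$
with $c$ independent of $R$. Put $h=f_t$, integrate over $t$, and use \eqref{virial}, the Cauchy--Schwarz inequality and Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\textbf{(i)} Fix $R\ge\max(1,4c_1)$ and write $K=K_R$. Then $\Pi(K)\ge\frac12$. By Proposition \ref{doeblin} there are $\tau,\eps>0$ with $P_\tau(x,\cdot)\ge\eps m$ on $K$. Let $f$ be real, with mean zero and $\|f\|=1$. Put $f_t=T_t^*f$ and $\delta=1-\|f_{\tau+1}\|^2$. For $0\le t\le1$, with $a_t$ the average of $f_t$ over $K$,
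\begin{align*}
 \delta\ge\|f_t\|^2-\|f_{t+\tau}\|^2
 &=\iint\big(f_t(x)-f_{t+\tau}(x')\big)^2P_\tau(x,dx')\,\Pi(dx)\\
 &\ge\eps\int_K(f_t-a_t)^2\,d\Pi .
\end{align*}
As $f_t$ has mean zero, $a_t^2\,\Pi(K)=\Pi(K)^{-1}\big(\int_{E\setminus K}f_t\,d\Pi\big)^2\le\int_{E\setminus K}f_t^2\,d\Pi$. So
$$
 1-\delta\le\|f_t\|^2\le\delta/\eps+2\int_{E\setminus K}f_t^2\,d\Pi .
$$
Integrating over $t$ and using Lemma \ref{tail}, we obtain $\frac12\le\delta+\delta/\eps+2c_1\sqrt\delta$. Thus $\delta$ has a positive lower bound independent of $f$. On functions of mean zero, $T^*_{\tau+1}$ and hence $T_{\tau+1}$ have norm less than one. This proves (i).

\medskip\textbf{(ii)} Choose new constants $\tau\ge1$ and $\eps\in(0,1)$ such that $P_\tau(x,\cdot)\ge\eps m$ on $K_2$, and $T_\tau$ has norm less than one on functions of mean zero. Let $\chi(s)=\min\{1,(2-|s|)_+\}$ and $\ell=1-\eps\chi$, and put
$$
 U_n(x)=(\ell\,T_\tau)^n1(x)=\Ee^x\prod_{j=0}^{n-1}\ell(S_{j\tau}).
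$$
The operator $\ell\,T_\tau$ has norm less than one on $L^2(\Pi)$. Indeed, suppose that $\|f_n\|=1$ and $\|\ell\,T_\tau f_n\|\to1$. Then $\|T_\tau f_n\|\to1$, which forces $\|f_n-\int f_n\,d\Pi\|\to0$. This gives $\limsup\|\ell\,T_\tau f_n\|\le\|\ell\|<1$, a contradiction. Hence, for some $\kappa\in(0,1)$,
\begin{equation}\label{Un}
 \|U_n\|\le\kappa^n .
\end{equation}

The kernel $Q(x,\cdot)=P_\tau(x,\cdot)-\eps\chi(s)m$ satisfies $0\le Q\le P_\tau$ and $Q1=\ell$. By induction $Q^n1\le\sqrt{U_n}$, because
$$
 Q\sqrt{U_n}\le\sqrt{Q1\cdot QU_n}\le\sqrt{\ell\,T_\tau U_n}=\sqrt{U_{n+1}} .
$$
Expanding the $n$-th power of $P_\tau=Q+\eps\chi\otimes m$, we see that $P_{n\tau}(x,\cdot)-Q^n(x,\cdot)$ is a combination of the measures $mP_{j\tau}$, $j<n$, with non-negative coefficients. Since $m$ has a bounded density, (i) gives $\|mP_r-\Pi\|_{\TV}\le ce^{-c_0r}$. With $n=\lfloor t/(2\tau)\rfloor$ we conclude that
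\begin{equation}\label{tv}
 \|P_t(x,\cdot)-\Pi\|_{\TV}\le\sqrt{U_n(x)}+ce^{-c_0t/2},\qquad x\in E.
\end{equation}
By \eqref{Un}, the function $U=\sum_n\kappa^{-n/2}U_n$ is in $L^2(\Pi)$, and $U_n\le\kappa^{n/2}U$. So (ii) holds with $\Lambda=c(1+\sqrt U)$, after decreasing $c_0$.

\medskip\textbf{(iii)} The main point is that, for every $\eta>0$,
\begin{equation}\label{lip}
 |U_n(x)-U_n(x')|\le c(\eta)\,e^{\eta n}d(x,x'),\qquad n\ge1,\quad x,x'\in K_n .
\end{equation}
Put $t=n\tau$, and lift $x,x'$ to points of $\R^2$ at distance $d(x,x')$. Let $(Y,S)$ start from $x$ and be driven by $X$. Let $(Y',S')$ start from $x'$ and be driven by a modified noise $X'$, specified below. Write $\Delta=Y'-Y$ and $\Sigma=S'-S$. Since $|S|\le(1+\|v'\|_\infty)t$ on $[0,t]$, there is $M$, depending only on $W$, such that on this interval
\begin{equation}\label{diff}
 |S'v(Y')-Sv(Y)|\le Mt|\Delta|+M|\Sigma|,\qquad|v'(Y')-v'(Y)|\le M|\Delta| .
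\end{equation}
Let $\lambda=(M+1)t$. We choose $X'$ so as to damp $\Delta$ at rate $\lambda$.

If $\sigma>0$, take $dX'_r=dX_r-\lambda\Delta_r\,dr$. By \eqref{diff}, the function $B_r=|\Sigma_r|+(M/t)|\Delta_r|$ satisfies, for a.e.\ $r\le t$,
$$
 \frac{dB_r}{dr}\le M|\Delta_r|+\frac Mt\big((Mt-\lambda)|\Delta_r|+M|\Sigma_r|\big)\le\frac{M^2}tB_r .
$$
Hence
\begin{equation}\label{close}
 |\Sigma_r|\le c\,d(x,x'),\qquad|\Delta_r|\le c\,t\,d(x,x'),\qquad r\le t.
\end{equation}
By Girsanov's theorem and Pinsker's inequality, the total variation distance between the laws of $X'$ and $X$ on $[0,t]$ is at most $\frac\lambda{2\sigma}\big(\Ee\int_0^t\Delta_r^2\,dr\big)^{1/2}\le c\,t^{5/2}d(x,x')$.

If $\sigma=0$, fix $L$ and suppose that \eqref{H} holds on $(0,r_L)$; the other side is treated in the same way. Put $z_0=r_Le^{-\lambda/L}$. The measure $\nu_0(dz)=Lz^{-1}\I_{(z_0,r_L)}(z)\,dz$ is dominated by $\nu$ and has mass $\lambda$. Write $X$ as an independent sum of a L\'evy process $X^0$ and a compound Poisson process with L\'evy measure $\nu_0$, jump times $\tau_j$ and jump sizes $\xi_j$. Define $X'$ recursively by replacing $\xi_j$ with $\xi_j-\Delta_{\tau_j-}$. Then $\Delta$ is reset to zero at each $\tau_j$, and is absolutely continuous in between. The jumps of $|\Delta|$ have compensator $-\lambda|\Delta_r|\,dr$. So the computation above applies to $\Ee B_r$, and \eqref{close} holds for $\Ee|\Sigma_r|$ and $\Ee|\Delta_r|$.

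The density of $\nu_0/\lambda$ is a function with variation $2L/(\lambda z_0)$. A shift by $a$ therefore moves this law by at most $L|a|/(\lambda z_0)$ in total variation. Given $X^0$ and the jump times, $\Delta_{\tau_j-}$ is a function of $\xi_1,\dots,\xi_{j-1}$. For $j=1,2,\dots$ in turn, and conditionally on the preceding variables, couple $\xi_j-\Delta_{\tau_j-}$ maximally with a variable of law $\nu_0/\lambda$. The new variables are i.i.d.\ and independent of $X^0$ and the jump times, so they define a copy of $X$. This copy differs from $X'$ on $[0,t]$ with probability at most
$$
 \frac L{\lambda z_0}\,\Ee\sum_{\tau_j\le t}|\Delta_{\tau_j-}|
 =\frac L{z_0}\int_0^t\Ee|\Delta_r|\,dr\le c(L)\,t^2e^{(M+1)t/L}d(x,x').
$$

In both cases, $U_n(x')$ differs from $\Ee\prod_{j<n}\ell(S'_{j\tau})$ by at most the total variation distance between the laws of $X'$ and $X$ on $[0,t]$. This expectation differs from $U_n(x)$ by at most $\sum_{j<n}\Ee|\Sigma_{j\tau}|\le cn\,d(x,x')$. Taking $L$ large in the second case, we obtain \eqref{lip}.

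Now let $x=(y,s)$ with $|s|\le n-1$. The disc of radius $\delta\le1$ about $x$ has $\Pi$-measure at least $c\,\delta^2e^{-s^2}$. Averaging \eqref{lip} over this disc and using \eqref{Un}, we get
$$
 U_n(x)\le c\,\delta^{-1}e^{s^2/2}\kappa^n+c(\eta)e^{\eta n}\delta .
$$
The choice $\delta=\kappa^{n/2}$, $e^\eta=\kappa^{-1/4}$ gives $U_n(x)\le c\,e^{s^2/2}\kappa^{n/4}$. For $|s|>n-1$ the same bound holds because $U_n\le1$. Together with \eqref{tv} this proves (iii), after decreasing $c_0$ once more.
\end{proof}

Assumption \eqref{H} cannot simply be dropped from part (iii).

\begin{proposition}\label{slow}
Let $X$ be any compound Poisson process and $W(y)=-\frac14(1+\cos y)^2$. Then, for all large $t$,
$$
 \|P_t((0,0),\cdot)-\Pi\|_{\TV}\ge\exp\big(-c\sqrt{t\log t}\,\big).
$$
\end{proposition}

\begin{proof}
Here $v=\frac12\sin y\,(1+\cos y)$ and $v'=\frac12(2\cos y-1)(1+\cos y)$. Thus $|v|,|v'|\le1$, $v(0)=0$ and $v'(0)=1$. Also $-v'\le c|v|^{2/3}$, since $v'<0$ only where $\cos y<\frac12$, and there $|v|\ge c(1+\cos y)^{3/2}$.

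Consider a subinterval of $[0,t]$ without jumps on which $S>0$. Note that $S\le t$ and that $v(Y)e^{-S^2/2}$ is constant there. If $v(Y)=0$, then $v'(Y)\ge0$ and $S$ does not decrease. Otherwise
$$
 \frac d{dr}|v(Y_r)|^{-2/3}=-\tfrac23S_r\,v'(Y_r)\,|v(Y_r)|^{-2/3}\le ct .
$$
As $|v|\le1$, the quantity $|v(Y)|^{-2/3}$ grows by a factor of at most $1+ct^2$. Hence $S^2$ decreases on the interval by at most $3\log(1+ct^2)\le c_2\log t$, for $t\geq2$.

Let $\lambda$ be the jump rate and $u=2\sqrt{c_2(2\lambda t+1)\log t}$, which is less than $t$ for large $t$. With probability at least $\frac12e^{-\lambda u}$ there is no jump in $[0,u]$ and there are at most $2\lambda t$ jumps in $[u,t]$. On this event $S_u=u$, and the previous paragraph shows that $S$ stays above $u/2$ up to time $t$. Since $\Pi(s\ge u/2)\le e^{-u^2/8}$, the distance in question is at least $\frac12e^{-\lambda u}-e^{-u^2/8}$.
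\end{proof}

\begin{remark}
Two questions are not settled here. If $G=\T$ and \eqref{H} fails, we have proved convergence from almost every starting point only. Proposition \ref{slow} shows that an exponential rate may fail at the remaining points, but it does not exclude slower convergence. We have also not studied rates in cases (b) and (c) of Theorem \ref{uniq}.
\end{remark}

\end{document}
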